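\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\rA}{\hat{\rho}_{\text{A}}}
\newcommand{\bqe}{b_{\text{qe}}}
\newcommand{\bcf}{b_{\text{cf}}}
\newtheorem{theorem}{Theorem}
\journal{Physica A}

\begin{document}

\begin{frontmatter}

\title{Separating quantum entanglement from thermal fluctuations
in thermo field dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entanglement can be inferred from the extended density matrix of thermo field dynamics (TFD).
For a spin $1/2$ coupled to an arbitrary system, this matrix implies entanglement if and only if two of its elements satisfy $\bqe>\bcf$.
The smallest tangle compatible with it is then exactly $4(\bqe-\bcf)$.
For subsystems of arbitrary finite size, we prove that no algorithm can decide whether it implies entanglement.
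We also study its R\'enyi entropies, now called reflected entropies.
They are monotonic under partial trace only for the integer indices $q\ge2$, which settles the case left open by Hayden, Lemm and Sorce.
They can exceed twice the entanglement of purification for every $q<3/2$, whereas earlier numerical examples reached $q\simeq1.04$.
The value $3/2$ is the exact threshold for reflection-positive purifications.
\end{abstract}

\end{frontmatter}

\section{Introduction}
We study how far thermo field dynamics (TFD) separates quantum entanglement from thermal fluctuations.
Such a separation was proposed by Hashizume and Suzuki \cite{HS} on the basis of two-spin examples.
We first recall their construction and the later work on it.
All Hilbert spaces are finite-dimensional, and $k_{\text{B}}=1$.

\subsection{Thermo Field Dynamics}
In TFD \cite{TU,Suzuki}, a density matrix $\rho$ is represented in a double Hilbert space by the vector $|\Psi\rangle=\rho^{1/2}|I\rangle$, where $|I\rangle=\sum_n|n,\tilde n\rangle$.
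Let the system consist of two parts A and B.
Tracing B and its tilde copy out of $|\Psi\rangle\langle\Psi|$ gives the extended density matrix $\rA$ \cite{HS}.
If we write
\begin{equation}
\rho^{1/2}=\sum_{\alpha,\beta}|\alpha\rangle\langle\beta|\otimes X_{\alpha\beta}\label{blocks}
\end{equation}
with operators $X_{\alpha\beta}$ on B, then $\rA$ is the Gram matrix of these operators:
\begin{equation}
b_{\alpha\beta\alpha'\beta'}\equiv\langle\alpha,\tilde\beta|\rA|\alpha',\tilde\beta'\rangle
=\Tr X_{\alpha\beta}X_{\alpha'\beta'}^{\dagger}.\label{gram}
\end{equation}
When A is a spin $1/2$, the elements
\begin{equation}
\bqe=b_{+-+-}\quad\text{and}\quad\bcf=b_{++--}
\end{equation}
were interpreted in Ref.\cite{HS} as quantum entanglement and classical fluctuation, respectively.
Nakagawa applied this interpretation to further dissipative systems \cite{Nakagawa}.

The same construction was later introduced in holography by Dutta and Faulkner \cite{DF}.
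There, $|\Psi\rangle$ is called the canonical purification, and the extended entanglement entropies
\begin{equation}
\hat S_q=S_q(\rA),\qquad S_q(\omega)=\frac{1}{1-q}\log\Tr\omega^q\quad(0<q<\infty)
\end{equation}
are called reflected entropies. Here $S_1=S$ is the von Neumann entropy.

\subsection{Quantum Entanglement}
A state is separable if it is a mixture of product states, and entangled otherwise \cite{Werner}.
When A is a spin $1/2$, standard measures of entanglement have the form
\begin{equation}
E_f(\rho)=\inf\sum_kp_kf(|\bm r_k|),\qquad f\ge0,\quad f(1)=0.
\end{equation}
The infimum runs over the decompositions $\rho=\sum_kp_k|\psi_k\rangle\langle\psi_k|$, and $\bm r_k$ is the Bloch vector of A in $|\psi_k\rangle$.
The choice $f(r)=1-r^2$ gives the tangle $\tau$ \cite{CKW}.
The binary entropy of $(1+r)/2$ gives the entanglement of formation $E_F$ \cite{Wootters}.

The matrix $\rA$ contains the Wigner-Yanase skew information \cite{WY} of every observable of A.
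The skew information and the related Fisher information have long been used to test or estimate entanglement \cite{Chen,KOS,LiLuo}.
Their convexity gives sufficient conditions for entanglement.
Our concern is the converse question, namely whether such a condition exhausts the content of $\rA$.

For the entropies, Dutta and Faulkner proved that $\hat S_q$ does not increase when a part of B is discarded, provided that $q\ge2$ is an integer \cite{DF}.
Hayden, Lemm and Sorce gave counterexamples for $0<q<2$ and left the non-integer indices $q>2$ open \cite{HLS}.
A second question concerns the entanglement of purification $E_P$ \cite{THLD}, which is the least entropy of AA$'$ among the pure states of AA$'$BB$'$ that reduce to $\rho$.
Akers et al.\ proved $\hat S_2\le2E_P$ \cite{AFLR}.
Couch et al.\ found numerically that $\hat S_q\le2E_P$ fails up to $q\simeq1.04$, and conjectured that it fails for every $q<2$ \cite{Couch}.

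In section 2, we find the exact entanglement content of $\rA$ for a spin $1/2$, and show that the general problem is undecidable.
In section 3, we return to the two-spin systems of Ref.\cite{HS}.
In section 4, we settle the monotonicity question and prove the conjecture of Couch et al.\ for $q<3/2$.
Section 5 contains a summary, and two longer derivations are placed in the appendices.

\section{Intrinsic entanglement in double Hilbert space}
We call a state $\rho'$ a {\it twin} of $\rho$ if it has the same matrix $\rA$.
Since $\rA$ does not refer to the size of B, the system B of a twin may have any finite dimension.
Thus $\rA$ implies entanglement precisely when no twin is separable.
For a measure $E$, we define the intrinsic entanglement by
\begin{equation}
E^{\text{int}}(\rA)=\inf\{E(\rho'):\rho'\text{ is a twin of }\rho\}.
\end{equation}
This is the largest function of $\rA$ that never overestimates $E$.

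We use the following three properties. A tilde on an operator denotes its complex conjugate acting in the tilde space.
\begin{enumerate}
\item[i)] A pure state has $\rA=\rho_{\text{A}}\otimes\tilde\rho_{\text{A}}$, where $\rho_{\text{A}}=\Tr_{\text{B}}\rho$.
If states supported on orthogonal subspaces of B are mixed, their matrices $\rA$ are mixed with the same weights.
Both facts follow from Eq.(\ref{gram}).
\item[ii)] For operators $O$ and $O'$ on A, we have
\begin{equation}
\Tr\rA(O\otimes\tilde O')=\Tr\rho^{1/2}O\rho^{1/2}O'^{\dagger}.\label{corr}
\end{equation}
\item[iii)] For every matrix $O$, the function $\Tr\rho_1^{1/2}O\rho_2^{1/2}O^\dagger$ is jointly concave in $\rho_1,\rho_2\ge0$.
This is Lieb's theorem \cite{Lieb}.
\end{enumerate}

\subsection{A spin $1/2$ coupled to an arbitrary system}
With the Pauli matrices $\sigma_i$ of A, we put
\begin{equation}
m_i=\Tr\rho\,\sigma_i,\qquad C_{ij}=\Tr\rho^{1/2}\sigma_i\rho^{1/2}\sigma_j .
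\end{equation}
The matrix $C$ is real and symmetric.
By Eq.(\ref{corr}), the pair $(\bm m,C)$ determines $\rA$ and is determined by it.
The identities $\sum_i\sigma_i\otimes\tilde\sigma_i=2|I\rangle\langle I|-1$ and $\langle I|\rA|I\rangle=1-2\bqe+2\bcf$ give
\begin{equation}
\Delta\equiv4(\bqe-\bcf)=1-\Tr C.\label{Delta}
\end{equation}

\begin{theorem}
Let A be a spin $1/2$. A state has a separable twin if and only if $\bqe\le\bcf$, and a four-dimensional B then suffices. Moreover,
\begin{equation}
\tau^{\text{\rm int}}=\max\{0,\,4(\bqe-\bcf)\},\label{main}
\end{equation}
and this value is attained with B of dimension at most eight.
For $\Delta>0$, every measure $E_f$ satisfies
\begin{equation}
E_f^{\text{\rm int}}=\inf\Big\{\sum_kp_kf(|\bm r_k|):\
\sum_kp_k\bm r_k=\bm m,\ \sum_kp_k\bm r_k\bm r_k^{T}=C\Big\},\label{allf}
\end{equation}
where $\{p_k,\bm r_k\}$ runs over the finite probability distributions in the unit ball.
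\end{theorem}

We begin the proof with the lower bound, which is the usual convexity argument for the skew information.
Take any pure-state decomposition of any twin.
Property iii) with $O=\bm n\cdot\bm\sigma$ gives $\bm n^TC\bm n\ge\sum_kp_k(\bm n\cdot\bm r_k)^2$ for every real vector $\bm n$.
Hence
\begin{equation}
\sum_kp_k\bm r_k=\bm m,\qquad C'\equiv\sum_kp_k\bm r_k\bm r_k^T\le C.\label{moments}
\end{equation}
Taking the trace, we obtain
\begin{equation}
\Lambda\equiv\sum_kp_k(1-|\bm r_k|^2)=1-\Tr C'\ge\Delta.\label{lower}
\end{equation}
Thus every twin has $\tau\ge\Delta$, and every twin is entangled if $\Delta>0$.

Next, we construct a separable twin for $\Delta\le0$.
We expand $\rho^{1/2}$ in $1,\sigma_x,\sigma_y,\sigma_z$, and choose a basis $\{F_\nu\}$ with $\Tr F_\mu F_\nu=\delta_{\mu\nu}$ for the real span of the four Hermitian coefficients.
Then $\rho^{1/2}=\sum_\nu R_\nu\otimes F_\nu$ with at most four Hermitian $2\times2$ matrices $R_\nu$.
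Equation (\ref{gram}) gives
\begin{equation}
\rA=\sum_\nu R_\nu|I\rangle\langle I|R_\nu,\qquad
\sum_\nu\det R_\nu=\bcf-\bqe\ge0.\label{Rnu}
\end{equation}
Both sums are invariant under the rotation
\begin{equation}
(R_\mu,R_\nu)\to(R_\mu\cos\theta+R_\nu\sin\theta,\ -R_\mu\sin\theta+R_\nu\cos\theta),
\end{equation}
a device taken from Refs.\cite{Wootters,SZ}.
If $\det R_\nu<0$ for some $\nu$, then $\det R_\mu>0$ for some $\mu$.
By continuity, an angle between $0$ and $\pi/2$ makes the first rotated determinant vanish.
This step lowers the number of non-zero determinants, so that after finitely many steps none is negative.

A Hermitian $2\times2$ matrix with non-negative determinant is semidefinite.
Changing signs, which does not affect Eq.(\ref{Rnu}), we may assume that all $R_\nu\ge0$.
The separable state
\begin{equation}
\rho'=\sum_\nu R_\nu^2\otimes|\nu\rangle\langle\nu|
\end{equation}
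has the square root $\sum_\nu R_\nu\otimes|\nu\rangle\langle\nu|$, and is therefore a twin.

Finally, let $\Delta>0$.
We show that any distribution satisfying Eq.(\ref{moments}) can be changed into one with $C'=C$ without raising the average of $f$.
Write $C-C'=\sum_{j=1}^3\lambda_j\bm n_j\bm n_j^T$ with unit vectors $\bm n_j$ and $\lambda_j\ge0$.
Then $\Lambda=\Delta+\sum_j\lambda_j$.
The line $\bm r_k+s\bm n_j$ meets the unit sphere at the roots $s_-\le0\le s_+$ of
\begin{equation}
s^2+2s\,\bm r_k\cdot\bm n_j=1-|\bm r_k|^2.\label{chord}
\end{equation}
We give these roots probabilities for which the mean of $s$ vanishes.
By Eq.(\ref{chord}), the mean of $s^2$ is then $1-|\bm r_k|^2$, whatever the direction $\bm n_j$.

Now we keep each $\bm r_k$ with probability $\Delta/\Lambda$, and split it in this way along $\bm n_j$ with probability $\lambda_j/\Lambda$.
The first moment remains $\bm m$, and the second moment becomes
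\begin{equation}
C'+\sum_j\frac{\lambda_j}{\Lambda}\sum_kp_k(1-|\bm r_k|^2)\,\bm n_j\bm n_j^T=C.
\end{equation}
Since $f(1)=0$, the average of $f$ is multiplied by $\Delta/\Lambda\le1$.
Hence $E_f^{\text{int}}$ is at least the right-hand side of Eq.(\ref{allf}).
Conversely, take a distribution with the moments $(\bm m,C)$, and mix pure states having these Bloch vectors on orthogonal subspaces of B.
By property i), the mixture is a twin.
This proves Eq.(\ref{allf}).

The single point $\bm m$ satisfies Eq.(\ref{moments}), because $\bm m\bm m^T\le C'\le C$.
Splitting it produces at most six points on the sphere.
They correspond to product states and need one dimension of B each, while the remaining point $\bm m$ needs two.
We thus obtain
\begin{equation}
\rA=p\,\rho_{\text{A}}\otimes\tilde\rho_{\text{A}}+(1-p)\,\rA^{\text{sep}},
\qquad p=\frac{4(\bqe-\bcf)}{1-|\bm m|^2},\label{split}
\end{equation}
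where $\rA^{\text{sep}}$ belongs to a separable state.
This twin has $\tau\le p(1-|\bm m|^2)=\Delta$.
Together with Eq.(\ref{lower}), this completes the proof of Theorem 1.

Equation (\ref{split}) is the desired separation into a pure entangled part and a classically fluctuating part.
For $\bm m=0$ and $\Delta>0$, the first part is a Bell pair of weight $\Delta$.
The binary entropy of $(1+r)/2$ is at least $(1-r^2)\log2$, and so we also have $E_F^{\text{int}}=\Delta\log2$ in this case.

\subsection{Subsystems of arbitrary size}
For a larger subsystem A, one might expect a longer list of inequalities to replace $\bqe\le\bcf$.
No effective criterion of this kind covers all dimensions.

\begin{theorem}
No algorithm decides whether a given state $\rho$ has a separable twin.
This remains true if $\rho$ is proportional to a projector and its entries have rational real and imaginary parts.
The dimensions of A and B are part of the input.
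\end{theorem}

The derivation, based on a theorem of Slofstra \cite{Slofstra}, is given in \ref{appA}.
A normalized projector $\Pi/\Tr\Pi$ is the zero-temperature state of the Hamiltonian $1-\Pi$, so that the obstruction already occurs in equilibrium.
For a fixed dimension of the twin, the question is a finite system of real polynomial equations and inequalities, which is decidable \cite{Tarski}.
Consequently, the dimension of B needed for a separable twin has no computable bound in terms of the dimension of A, although it is at most four for a spin $1/2$.

\section{Application to two spin systems}
We apply Eq.(\ref{main}) to the Hamiltonian
\begin{equation}
\mathcal H=-J\bm S_{\text{A}}\cdot\bm S_{\text{B}}-\mu_{\text{B}}H(S^z_{\text{A}}-S^z_{\text{B}})
\end{equation}
studied in Ref.\cite{HS}. We put $K=\beta J$ and $h=\beta\mu_{\text{B}}H$.

\subsection{Thermal equilibrium at $H=0$}
Let $x=e^{-K/2}$.
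The matrix $\rho^{1/2}$ equals $(3+x^2)^{-1/2}$ on the triplet and $x(3+x^2)^{-1/2}$ on the singlet.
Thus
\begin{equation}
\bqe=\frac{(1-x)^2}{4(3+x^2)},\qquad\bcf=\frac{1+x}{3+x^2},\qquad
\Delta=\frac{x^2-6x-3}{3+x^2}.
\end{equation}
The state is separable exactly for $x\le\sqrt3$ \cite{Werner}.
In particular, the ferromagnet is separable at all temperatures although $\bqe>0$.
Hence $\bqe$ alone does not indicate entanglement.

By rotational symmetry, $\bm m=0$ and $C_{ij}=\delta_{ij}(1-\Delta)/3$.
The values $x=0$ and $x=3$ both give $\Delta=-1$.
The ferromagnet at $T=0$ is therefore a twin of the entangled antiferromagnet at $T=|J|/\log9$.
By Theorem 1, $\rA$ implies entanglement exactly when
\begin{equation}
J<0\quad\text{and}\quad T<\frac{|J|}{2\log(3+2\sqrt3)}.
\end{equation}

\subsection{Unitary evolution at $H=0$}
For the initial state $|+-\rangle$, we have $\bcf=0$ and $\bqe=\frac14\sin^2(Jt/\hbar)$ \cite{HS}.
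Thus $\tau^{\text{int}}=\sin^2(Jt/\hbar)$, which is the full tangle of this pure state.
The vanishing of $\bcf$ explains why $\bqe$ follows the entanglement in this example.
Property i) also gives $\hat S_1=2S(\rho_{\text{A}})$, which corrects Eq.(55) of Ref.\cite{HS}.

\subsection{Competing external fields}
For $J>0$ and $H\ne0$, let $L=\sqrt{h^2+K^2/4}$ and $Z=2e^{K/4}+2e^{-K/4}\cosh L$.
Inserting $\rho^{1/2}=e^{-\beta\mathcal H/2}/\sqrt Z$ into Eq.(\ref{gram}), we find
\begin{equation}
\Delta=\frac1Z\left(\frac{K^2}{L^2}e^{-K/4}\sinh^2\frac L2-8\cosh\frac L2\right).
\end{equation}
Since $L>K/2$, the first term dominates as $\beta\to\infty$.
The entanglement attributed to frustration in Ref.\cite{HS} is therefore intrinsic at all sufficiently low temperatures.

\section{Extended entanglement entropy as a measure of correlations}
We now turn from the whole matrix $\rA$ to its entropies $\hat S_q$.

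\subsection{Discarding a part of the system B}
\begin{theorem}
Let $0<q<\infty$. The inequality $\hat S_q({\rm A}:{\rm B})\le\hat S_q({\rm A}:{\rm BB}')$ holds for all states if and only if $q$ is an integer with $q\ge2$.
\end{theorem}

In view of Refs.\cite{DF,HLS}, we only need a counterexample for each non-integer $q>2$.
We use the fact that fractional powers of non-negative tridiagonal matrices can have negative entries, as in Ref.\cite{JLW}.

Let $n=\lceil q\rceil$, and let A have the levels $a=0,\dots,n$.
For a diagonal state with probabilities $p(a,y)$, the matrix $\rA$ is supported on the vectors $|a,\tilde a\rangle$.
Its elements there are $\sum_y\sqrt{p(a,y)p(a',y)}$.
For $0<\epsilon,\delta<1/2$, we give B the following values $y$, with probabilities in units of $1/(n+1)$.
\begin{enumerate}
\item[i)] For each $j=0,\dots,n-1$, one value occurs only with $a=j$ and $a=j+1$, with weight $\epsilon$ each.
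\item[ii)] One value $*$ occurs only with $a=0$ and $a=n$, with weight $\delta$ each.
\item[iii)] For each level $a$, one value occurs only with this level and brings its total weight to $1$.
\end{enumerate}
The system B$'$ is a bit which equals $1$ exactly when $(a,y)=(n,*)$.
We define
\begin{equation}
G(\delta)=1+\epsilon\Gamma+\delta\big(|0\rangle\langle n|+|n\rangle\langle0|\big),\qquad
\Gamma=\sum_{j=0}^{n-1}\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big).
\end{equation}
Then $(n+1)\rA$ equals $G(0)$ when B$'$ is kept, and $G(\delta)$ when B$'$ is discarded.

The element $\langle0|\Gamma^k|n\rangle$ vanishes for $k<n$ and equals $1$ for $k=n$.
The binomial series therefore gives
\begin{align}
\frac{d}{d\delta}\Tr G(\delta)^q\Big|_{\delta=0}&=2q\,\langle0|(1+\epsilon\Gamma)^{q-1}|n\rangle\notag\\
&=2q\,\frac{(q-1)(q-2)\cdots(q-n)}{n!}\,\epsilon^n+O(\epsilon^{n+1}).
\end{align}
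Exactly one factor, $q-n$, is negative.
Choosing first $\epsilon$ and then $\delta$ small, we obtain $\Tr G(\delta)^q<\Tr G(0)^q$.
Thus discarding B$'$ increases $\hat S_q$, and Theorem 3 is proved.

No diagonal counterexample has fewer levels in A.
Indeed, discarding can only increase the elements of $\rA$ for diagonal states, by the Schwarz inequality.
If a $d\times d$ positive semidefinite matrix has non-negative entries, so does its power $q-1$ whenever $q-1\ge d-2$ \cite{GKR}.
Hence, for $d\le n$, $\Tr\rA^q$ is non-decreasing along the segment joining the two matrices.

\subsection{Comparison with the entanglement of purification}
We call a pure state of AA$'$BB$'$ {\it reflection positive} if it has the TFD form $|\psi\rangle=\omega^{1/2}|I\rangle$.
Here $\omega$ is a state of AA$'$, and B and B$'$ are the mirror copies of A and A$'$.
Its reduction $\rho$ to AB satisfies $E_P\le S(\omega)$.

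\begin{theorem}
For every $0<q<3/2$, there is a reflection-positive state whose reduction $\rho$ satisfies
\begin{equation}
\hat S_q>2S(\omega)\ge2E_P.\label{viol}
\end{equation}
For every $q\ge3/2$, the reduction of any reflection-positive state satisfies
\begin{equation}
\hat S_q\le\hat S_{3/2}\le2S_{3/2}(\omega)\le2S(\omega).\label{threehalf}
\end{equation}
\end{theorem}

Equation (\ref{threehalf}) is derived in \ref{appB}.
To prove Eq.(\ref{viol}), we take an integer $r\ge2$ and the isometry
\begin{equation}
V|i\rangle=\sqrt{1-\epsilon}\,|i,0\rangle_{\text{A}}|0\rangle_{\text{A}'}
+\sqrt\epsilon\,|i,1\rangle_{\text{A}}|i\rangle_{\text{A}'},\qquad i=1,\dots,r.
\end{equation}
We put $\omega=VV^\dagger/r$, so that $S(\omega)=\log r$.
Then $|\psi\rangle=(V\otimes V)|\Phi\rangle$ with $|\Phi\rangle=r^{-1/2}\sum_i|i,i\rangle$.
Each half of a maximally entangled pair is thus dephased with probability $\epsilon$, and a flag records the event.

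The state $\rho$ is block diagonal in the two flags.
With $\Pi=\sum_i|i,i\rangle\langle i,i|$, we have
\begin{equation}
\rho^{1/2}=(1-\epsilon)|\Phi\rangle\langle\Phi|\ \oplus\
\sqrt{\frac{\epsilon(1-\epsilon)}r}\,\Pi\ \oplus\
\sqrt{\frac{\epsilon(1-\epsilon)}r}\,\Pi\ \oplus\ \frac{\epsilon}{\sqrt r}\,\Pi.
\end{equation}
For any state, Eq.(\ref{gram}) can be written as
\begin{equation}
\rA=MM^\dagger,\qquad M_{\alpha\alpha',\gamma\gamma'}=\langle\alpha,\gamma|\rho^{1/2}|\alpha',\gamma'\rangle.\label{M}
\end{equation}
Let $u=r\epsilon/(1-\epsilon)$.
In our example, the non-zero part of $(r+u)M$ consists of $r^2-r$ diagonal entries equal to $1$ and $r$ copies of the block
\begin{equation}
\begin{pmatrix}1&\sqrt u\\ \sqrt u&u/\sqrt r\end{pmatrix}.
\end{equation}
With $\kappa=1-r^{-1/2}$, the eigenvalues of this block are
\begin{equation}
s_+=1+u-\kappa u^2+O(u^3),\qquad s_-=-\kappa u+O(u^2).
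\end{equation}
For $q>1$ we have $|s_-|^{2q}=o(u^2)$, and consequently
\begin{align}
r^{2q-2}\Tr\rA^q&=\frac{1+(s_+^{2q}+|s_-|^{2q}-1)/r}{(1+u/r)^{2q}}\notag\\
&=1+\frac{q\kappa}{r}\left[(2q-1)\left(1+\frac1{\sqrt r}\right)-2\right]u^2+o(u^2).
\end{align}
The square bracket is negative exactly when
\begin{equation}
q<\frac32-\frac1{1+\sqrt r}.\label{range}
\end{equation}
In that case, $\hat S_q>2\log r$ for small $u>0$.
Every $q$ in $1<q<3/2$ satisfies Eq.(\ref{range}) for large $r$.
The same states serve for $q\le1$, because $\hat S_q$ is non-increasing in $q$.
This proves Eq.(\ref{viol}).

\section{Summary and discussion}
For a spin $1/2$, we have turned the separation proposed in Ref.\cite{HS} into an exact statement.
The intrinsic tangle is the positive part of $4(\bqe-\bcf)$, for any system B and both in and out of equilibrium.
No function of $\rA$ gives a better general lower bound.
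Additional knowledge of $\rho$ can reveal more entanglement, as section 3.1 shows.
In equilibrium, Eq.(\ref{Delta}) reads
\begin{equation}
\Delta=1-\sum_i\big\langle e^{\beta\mathcal H/2}\sigma_ie^{-\beta\mathcal H/2}\sigma_i\big\rangle_{\text{eq}},
\end{equation}
so that three local autocorrelations at the imaginary time $\beta/2$ suffice even in a large lattice.
For subsystems of arbitrary size, the corresponding question is undecidable.

The extended entropies are monotonic exactly for $q=2,3,\dots$.
For reflection-positive purifications, the bound $\hat S_q\le2S(\omega)$ holds exactly for $q\ge3/2$, which extends the range $q\ge2$ of Ref.\cite{AFLR} as far as possible within this class.
We have not decided whether $\hat S_q\le2E_P$ holds for all states when $3/2\le q<2$.
The conjecture of Ref.\cite{Couch} remains open in this interval, and Theorem 4 shows that a reflection-positive purification cannot establish it there.

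\appendix
\section{Derivation of Theorem 2}\label{appA}
We use the following theorem of Slofstra \cite{Slofstra}, in the matrix form provided by Cleve and Mittal \cite{CM}.
Given finitely many non-empty finite index sets $V_l$ and signs $s_l$, it is undecidable whether there are unitary matrices $x_j$ of a common finite size such that
\begin{equation}
x_j^2=1,\qquad x_jx_kx_jx_k=1\ \ (j,k\in V_l),\qquad\prod_{j\in V_l}x_j=s_l.\label{rel}
\end{equation}
Each of these relations equates a word in the $x_j$ with a sign $s$.
In any solution, the letters of one word commute.
We construct a state which has a separable twin exactly when Eq.(\ref{rel}) has a solution.

\paragraph{A graph for the relations}
Take a vertex $o$, and attach to it an oriented loop of three edges for each letter $x_j$, using two new vertices.
A word then defines a closed walk $v_0,v_1,\dots,v_N=v_0$ with $N\ge3$.
For each relation, we add new vertices $u_0,\dots,u_{N-1},c$ and the ordered triangles
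\begin{equation}
(v_k,v_{k+1},u_k),\qquad(u_k,v_{k+1},u_{k+1}),\qquad(u_k,c,u_{k+1}),
\end{equation}
together with their sides. The index $k$ is taken modulo $N$.
If $s=-1$, we {\it mark} the triangle $(u_{N-1},c,u_0)$.

A {\it field} assigns unitary matrices $U_{ij}=U_{ji}^\dagger$ of a common size to the edges.
We call it {\it flat} if every triangle $(i,j,k)$ satisfies
\begin{equation}
U_{ij}U_{jk}=U_{jk}U_{ij}=\pm U_{ik},\label{flat}
\end{equation}
with the minus sign exactly on the marked triangles.

A flat field exists if and only if Eq.(\ref{rel}) has a solution.
Indeed, for a flat field the first two kinds of triangles give
\begin{equation}
U_{v_kv_{k+1}}=U_{v_ku_k}U_{u_ku_{k+1}}U_{v_{k+1}u_{k+1}}^\dagger ,
\end{equation}
and the third kind gives $\prod_kU_{u_ku_{k+1}}=s$.
Hence $\prod_kU_{v_kv_{k+1}}=s$, and the products around the loops solve Eq.(\ref{rel}).
Conversely, given a solution, we put $x_j,1,1$ on the $j$th loop and set
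\begin{gather}
U_{v_ku_k}=1,\qquad U_{u_kv_{k+1}}=U_{u_ku_{k+1}}=U_{v_kv_{k+1}},\notag\\
U_{cu_k}=U_{v_0v_1}\cdots U_{v_{k-1}v_k}\qquad(0\le k<N),
\end{gather}
where the empty product is $1$.
The matrices belonging to one relation commute, and substitution gives Eq.(\ref{flat}).

\paragraph{The state of a field}
Let A have three levels for each triangle $t=(i,j,k)$, and let the field act on B.
We define
\begin{equation}
W_t=\begin{pmatrix}1&P&R\\P^\dagger&1&Q\\R^\dagger&Q^\dagger&1\end{pmatrix},\quad
(P,Q,R)=\begin{cases}(U_{ij},U_{jk},U_{ik})&t\text{ unmarked},\\
(U_{jk},U_{ij},-U_{ik})&t\text{ marked}.\end{cases}\label{W}
\end{equation}
It is a standard fact that $W_t\ge0$ if and only if $PQ=R$.
To see this, note that the vectors $(P\xi,-\xi,0)$ have zero expectation value in $W_t$.
If $W_t\ge0$, they lie in its kernel, which gives $R^\dagger P=Q^\dagger$.
Conversely, $PQ=R$ gives $W_t=(1,P,R)^\dagger(1,P,R)$ and $W_t^2=3W_t$.

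We call a field {\it admissible} if $PQ=R$ for every triangle.
The flat fields are precisely the admissible fields with $PQ=QP$ for every triangle.
An admissible field defines the normalized projector
\begin{equation}
\rho[U]=\frac1{d_{\text{A}}d_{\text{B}}}\bigoplus_tW_t,\qquad
\rho[U]^{1/2}=\frac1{\sqrt{3d_{\text{A}}d_{\text{B}}}}\bigoplus_tW_t,
\end{equation}
where $d_{\text{A}}$ and $d_{\text{B}}$ are the dimensions of A and B.

This state is separable if and only if $U$ is flat.
If $P$ and $Q$ commute, their common eigenbasis gives a separable decomposition of $W_t$.
If $\rho[U]$ is separable, its partial transpose on A is positive.
This transposition replaces $P,Q,R$ by their adjoints.
Its positivity therefore gives $QP=R=PQ$.

\paragraph{A common extended density matrix}
For each vertex $i$, we add to B a factor $\mathbb C^4$ with a diagonal matrix $Z_i$ whose entries are the fourth roots of unity.
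The replacement
\begin{equation}
U_{ij}\to U'_{ij}=U_{ij}\otimes Z_i^\dagger Z_j
\end{equation}
preserves admissibility and flatness.
Since $\Tr Z_i^{\pm1}=\Tr Z_i^{\pm2}=0$, the identity and the operators $U'_{ij}$ on all oriented edges are mutually orthogonal in the trace inner product.
By Eq.(\ref{gram}), the elements of $\rA$ for $\rho[U']$ are then $0$ or $\pm1/(3d_{\text{A}})$, in a pattern fixed by the triangles and marks alone.
Hence the states $\rho[U']$ of all admissible fields are twins of one another.

One admissible field can always be written down.
On each marked triangle, put $g_{u_{N-1}}=\sigma_x$ and $g_{u_0}=\sigma_z$, and put $g_i=1$ at all other vertices.
The field $U_{ij}=g_ig_j$ satisfies $PQ=R$ on the unmarked triangles because $g_j^2=1$.
It does so on the marked ones because $\sigma_z\sigma_x=-\sigma_x\sigma_z$.
Let $\rho_0=\rho[U']$ for this field.
Its entries have rational real and imaginary parts and are computable from Eq.(\ref{rel}).
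If Eq.(\ref{rel}) has a solution, the corresponding flat field gives a separable twin of $\rho_0$.

\paragraph{The form of an arbitrary twin}
Conversely, let $\rho'$ be any twin of $\rho_0$.
The blocks (\ref{blocks}) of their square roots have the same Gram matrix, and so they have the same norms and obey the same linear relations.
Thus $\rho'^{1/2}$ is a direct sum of matrices of the form (\ref{W}), in which $1$ is replaced by a single operator $D\ge0$ and $U_{ij}$ by operators $Y_{ij}=Y_{ji}^\dagger$.
These satisfy $\Tr Y_{ij}Y_{ij}^\dagger=\Tr D^2$.

Positivity of the $2\times2$ principal blocks gives $Y_{ij}=D^{1/2}U_{ij}D^{1/2}$, where $U_{ij}$ is now a contraction on the support of $D$.
We restrict B to this support.
In an eigenbasis of $D$ with eigenvalues $d_\mu>0$, each $U=U_{ij}$ satisfies
\begin{equation}
\sum_\mu d_\mu^2=\sum_{\mu,\nu}d_\mu d_\nu|U_{\mu\nu}|^2
\le\sum_{\mu,\nu}\frac{d_\mu^2+d_\nu^2}2|U_{\mu\nu}|^2\le\sum_\mu d_\mu^2.
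\end{equation}
Both inequalities are thus equalities.
The first shows that $U$ commutes with $D$.
The second shows that every row of the contraction $U$ has norm one, so that $U$ is unitary.

It follows that $\rho'^{1/2}=D^{1/2}(\bigoplus_tW_t)D^{1/2}$ for a field $U$, which is admissible by positivity.
Then $\rho'$ is proportional to $D\rho[U]D$.
Since $D$ is invertible and acts only on B, the separability of $\rho'$ implies that of $\rho[U]$.
In that case $U$ is flat, and Eq.(\ref{rel}) has a solution.

Hence $\rho_0$ has a separable twin if and only if Eq.(\ref{rel}) has a solution. This proves Theorem 2.

\section{Derivation of Eq.(\ref{threehalf})}\label{appB}
The outer inequalities in Eq.(\ref{threehalf}) hold because R\'enyi entropies are non-increasing in the index.
For the middle one, we apply Lieb's theorem to a closed chain of three matrices (\ref{M}).
The integer indices treated in Refs.\cite{DF,AFLR} correspond to chains of even length.

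Let $\mathcal K$ be the class of finite sums of matrices $O\otimes\bar O$, where $O$ may be rectangular and the bar denotes complex conjugation.
This class is closed under products, and $\Tr O\otimes\bar O=|\Tr O|^2\ge0$ for square $O$.
A matrix $N$ belongs to $\mathcal K$ if and only if $N_{xx',yy'}=\langle x,y|P|x',y'\rangle$ with $P\ge0$.
Equivalently, $\Tr N^\dagger(O\otimes\bar O)\ge0$ for all $O$.
In particular, the matrix $M[\rho]$ of Eq.(\ref{M}) belongs to $\mathcal K$ for every state $\rho$.

Let $\rho_1$ be a state of systems X and Z, and let $\rho_2$ be a state of Y and Z.
For a map $O$ from Y to X, writing out the indices gives
\begin{equation}
\Tr\big(M[\rho_1]M[\rho_2]^\dagger\big)^\dagger(O\otimes\bar O)
=\Tr\rho_1^{1/2}O\rho_2^{1/2}O^\dagger.\label{link}
\end{equation}
The right-hand side is unchanged if both states are conjugated by the same unitary on a tensor factor of Z.
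By Lieb's theorem, it does not decrease when both states are averaged over these unitaries.
This average replaces the factor by a maximally mixed state, which then drops out of the trace.
Therefore, discarding a factor of Z changes $M[\rho_1]M[\rho_2]^\dagger$ by an element of $\mathcal K$.

Now let $|\psi\rangle=\omega^{1/2}|I\rangle$, and write L for AA$'$.
For ${\rm X},{\rm Y}\in\{{\rm A},{\rm L}\}$, let $M_{\rm XY}$ be the matrix (\ref{M}) of the reduction of $|\psi\rangle$ to X and the mirror copy of Y.
Since $\omega^{1/2}$ is Hermitian, exchanging the two halves of $|\psi\rangle$ amounts to complex conjugation.
Hence $M_{\rm YX}=M_{\rm XY}^\dagger$.
Applying the preceding paragraph to the removal of B$'$, we obtain
\begin{equation}
M_{\rm XA}M_{\rm AY}-M_{\rm XL}M_{\rm LY}\in\mathcal K.
\end{equation}
The product of this difference with $M_{\rm YX}\in\mathcal K$ has a non-negative trace.
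We use this for $({\rm X},{\rm Y})=({\rm A},{\rm A}),({\rm L},{\rm A})$ and $({\rm L},{\rm L})$ in turn, and find
\begin{equation}
\Tr M_{\rm AA}^3\ge\Tr M_{\rm AL}M_{\rm LA}M_{\rm AA}
\ge\Tr M_{\rm AL}M_{\rm LL}M_{\rm LA}\ge\Tr M_{\rm LL}^3.
\end{equation}
Here $M_{\rm LL}=\omega^{1/2}\otimes\overline{\omega^{1/2}}$, while $M_{\rm AA}$ is Hermitian and $\rA=M_{\rm AA}^2$.
Consequently,
\begin{equation}
\Tr\rA^{3/2}=\Tr|M_{\rm AA}|^3\ge\Tr M_{\rm AA}^3\ge\big(\Tr\omega^{3/2}\big)^2.
\end{equation}
Taking $-2\log$ of both sides gives $\hat S_{3/2}\le2S_{3/2}(\omega)$, which completes the proof of Theorem 4.

\end{document}
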